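\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sint}[2]{[\![#1,#2]\!]}

\begin{document}

\title{A feedback approach to Nash equilibrium payoffs for stochastic differential games with nonlinear cost functionals}
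\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lin's characterization and existence theorems for Nash equilibrium payoffs of two-player stochastic differential games whose cost functionals solve backward stochastic differential equations. One backward recursion on a time grid yields feedback rules from which both theorems follow directly. The dynamic programming principle for the game is not used, and the existence of a zero-sum value is not taken as known. The proof also shows that the characterization needs no Isaacs condition, and that existence needs it for one player only.
\end{abstract}

\section{Introduction}

The zero-sum theory of stochastic differential games goes back to Fleming and Souganidis \cite{FS}. Buckdahn and Li \cite{BL} extended it to cost functionals given by backward stochastic differential equations (BSDEs). For nonzero-sum games, Kononenko \cite{K} and Tolwinski, Haurie and Leitmann \cite{THL} obtained equilibria in the deterministic case, and Buckdahn, Cardaliaguet and Rainer \cite{BCR} in the stochastic case. The principle is that a play can be sustained by threats exactly when it leaves each player, at each time, at least the level to which the opponent could hold him. Lin \cite{L1} proved this characterization, and the existence of an equilibrium payoff, for BSDE cost functionals, and followed the same route for games with reflection \cite{L2}. When the Isaacs condition fails, mixed strategies or counter-strategies have been used; see Li and Li \cite{LL} and Averboukh \cite{A} for deterministic games.

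The proof in \cite{L1} starts from the zero-sum theory of \cite{BCQ}: the value functions are deterministic and regular, satisfy the dynamic programming principle, solve the Isaacs equations and coincide. Punishments are then obtained by pasting general strategies together. Existence takes three further steps: a one-step lemma in a shifted filtration, an induction along a partition, and an estimate between the partition points.

Here all of this is replaced by one statement, Proposition \ref{feedback}. On a fine grid each player has a feedback rule that guarantees him his level from every grid point on, and the opponent has one that holds him down to it. This simplifies the argument in three ways. Firstly, the strategies we construct are explicit, and their delay is the grid itself. Secondly, existence is immediate: both players follow their guaranteeing rules, and only grid times have to be checked. Finally, the gain from a deviation is read off from a single linear representation formula. We prove Proposition \ref{feedback} in full. Apart from basic facts on SDEs and BSDEs, the only result we quote is uniqueness of viscosity solutions, which \cite{L1} uses as well.

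The individual tools are known. The trigger strategies and the iteration in Lemma \ref{fixed} come from \cite{BCR,L1}, and the linearization with the Cauchy--Schwarz inequality in the necessity proof comes from \cite{L1}. The grid recursion is of the type used by Nisio \cite{N} and in \cite{FS}. Its convergence follows the argument of Barles and Souganidis \cite{BS}, with Peng's treatment of test functions as in \cite{BL}. Counter-strategies are due to Krasovskii and Subbotin \cite{KS}. The closest results to Proposition \ref{feedback} are those of Fleming and Hern\'andez-Hern\'andez \cite{FH} and S\^irbu \cite{S} on nearly optimal Markov strategies for classical payoffs. Our contribution is to derive Lin's theorems directly from such rules.

Section 2 contains the BSDE formula. Section 3 describes the game, proves the two theorems, and ends with the proof of Proposition \ref{feedback}.

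\section{Preliminaries}

Let $B$ be the $d$-dimensional coordinate Brownian motion on the Wiener space $(\Omega,\F,\PP)$ over $[0,T]$, with its augmented filtration $(\F_t)$. Write $\|\eta\|_t=\E[|\eta|^2\mid\F_t]^{1/2}$. Relations between random variables hold almost surely, and relations between controls hold $dr\,d\PP$-almost everywhere. The letter $C$ denotes constants depending only on the data of the game.

A BSDE $-dY_r=g(r,Y_r,Z_r)\,dr-Z_r\,dB_r$ with square integrable data and a generator $g$ that is Lipschitz in $(y,z)$ has a unique square integrable solution \cite{PP}. We use the following classical formula; see \cite{EPQ}.

\begin{lemma}\label{linear}
Let $\theta$ be a stopping time with values in $[t,T]$. Let $(Y,Z)$ and $(Y',Z')$ be square integrable solutions on $[t,\theta]$ of BSDEs with generators $g$ and $g'$, where $g$ is $L$-Lipschitz in $(y,z)$. Then
\begin{equation}\label{lin}
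Y_t-Y'_t=\E\Big[Q_\theta(Y_\theta-Y'_\theta)+\int_t^\theta Q_r\,(g-g')(r,Y'_r,Z'_r)\,dr\Bigm|\F_t\Big]
\end{equation}
for a positive process $Q$ satisfying
\[
\|Q_r\|_t\le e^{C(r-t)},\qquad \|Q_r-1\|_t\le C\sqrt{r-t},\qquad \|\sup\nolimits_r Q_r\|_t+\|\sup\nolimits_r Q_r^{-1}\|_t\le C .
\]
\end{lemma}

\begin{proof}
Write $g(r,Y_r,Z_r)-g(r,Y'_r,Z'_r)=\lambda_r(Y_r-Y'_r)+\mu_r\cdot(Z_r-Z'_r)$ with adapted $|\lambda|,|\mu|\le L$, extended by $0$ after $\theta$. Let $dQ_r=Q_r(\lambda_r\,dr+\mu_r\,dB_r)$ and $Q_t=1$. It\^o's formula for $Q(Y-Y')$ gives \eqref{lin}. The bounds are the usual ones for a stochastic exponential with bounded coefficients.
\end{proof}

\section{Nash equilibrium payoffs for nonzero-sum stochastic differential games}

Let $U$ and $V$ be compact metric spaces. The controls of Players I and II on $[t,T]$ are the progressively measurable processes with values in $U$ and $V$; they form the sets $\cU_{t,T}$ and $\cV_{t,T}$. Given controls $(u,v)$ and $\xi\in L^2(\F_t;\R^n)$, let $X=X^{t,\xi;u,v}$ and $(Y^j,Z^j)$, $j=1,2$, solve
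\begin{align*}
dX_r&=b(r,X_r,u_r,v_r)\,dr+\sigma(r,X_r,u_r,v_r)\,dB_r,& X_t&=\xi,\\
-dY^j_r&=f_j(r,X_r,Y^j_r,Z^j_r,u_r,v_r)\,dr-Z^j_r\,dB_r,& Y^j_T&=\Phi_j(X_T).
\end{align*}
Player $j$ maximizes $J_j(t,\xi;u,v)=Y^j_t$. The standing assumptions are those of \cite{L1}:
\begin{itemize}
\item[(H)] $b,\sigma,f_j,\Phi_j$ are continuous, and $L$-Lipschitz in $(x,y,z)$ uniformly in the other variables. The functions $f_j$ and $\Phi_j$ are bounded.
\end{itemize}
Thus $|Y^j|\le M:=\max_j(\|\Phi_j\|_\infty+T\|f_j\|_\infty)$. Let $G^j_{r,s}[\eta]$ be the value at time $r$ of the $j$th BSDE with terminal value $\eta$ at time $s$. This is Peng's backward semigroup along $(X,u,v)$, and it is monotone in $\eta$ by \eqref{lin}. Uniqueness of solutions gives $Y^j_s=J_j(s,X_s;u,v)$. It also gives \emph{locality}: on an event of $\F_t$, the quantities $X$, $Y^j$ and $G^j_{t,s}[\eta]$ depend only on the restrictions of $\xi,u,v,\eta$ to that event.

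Let $X'=X^{t,\xi';u,v}$, and let $t\le\rho\le\theta\le T$ be stopping times with $\theta-\rho\le h$. The standard SDE estimates are
\begin{equation}\label{sde}
\begin{gathered}
\|\sup\nolimits_r|X_r|\|_t\le C(1+|\xi|),\qquad \|X_\theta-X_\rho\|_t\le C(1+|\xi|)\sqrt h,\\
\|X_s-X'_s\|_t\le e^{C(s-t)}|\xi-\xi'|.
\end{gathered}
\end{equation}
By \eqref{lin}, for Lipschitz $\varphi$ and with $G'^j$ the semigroup along $(X',u,v)$,
\begin{equation}\label{lip}
\big|G^j_{t,s}[\varphi(X_s)]-G'^j_{t,s}[\varphi(X'_s)]\big|\le e^{C(s-t)}\big(\operatorname{Lip}\varphi+L(s-t)\big)|\xi-\xi'|.
\end{equation}

\begin{definition}[\cite{L1}]
A map $\alpha:\cV_{t,T}\to\cU_{t,T}$ is \emph{nonanticipative} if, for every stopping time $\tau$, $v=v'$ on $\sint t\tau$ implies $\alpha(v)=\alpha(v')$ on $\sint t\tau$. A measurable nonanticipative map is a \emph{strategy} (nonanticipative with delay) if to each $v$ correspond stopping times $t=S_0(v)\le S_1(v)\le\cdots$, which increase strictly until they reach $T$ after finitely many steps, such that the following holds for all $i\ge0$ and $\Lambda\in\F_t$. If $v=v'$ on $\sint t{S_i(v)}$ on the event $\Lambda$, then, on $\Lambda$, $S_l(v)=S_l(v')$ for $l\le i+1$ and $\alpha(v)=\alpha(v')$ on $\sint t{S_{i+1}(v)}$. The strategies of Player I form the set $\cA_{t,T}$, and those of Player II the set $\cB_{t,T}$.
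\end{definition}

We only construct \emph{grid strategies}. Given $t=t_0<\dots<t_m=T$ and an initial state, on each cell $(t_k,t_{k+1}]$ the player either follows a prescribed control or plays a Borel function of $X_{t_k}$. The choice may depend on whether the opponent has left a prescribed control before $t_k$. The state equation is solved cell by cell, and by pathwise uniqueness the resulting map is a strategy with $S_i=t_{i\wedge m}$. (It is Borel for convergence in measure, since the state depends continuously on the controls.) If the Borel function also depends on the opponent's current action, the map is still nonanticipative.

\begin{lemma}\label{fixed}
Let $\alpha:\cV_{t,T}\to\cU_{t,T}$ and $\beta:\cU_{t,T}\to\cV_{t,T}$ be nonanticipative, and let at least one of them be a strategy. Then exactly one pair $(u,v)$, called their outcome, satisfies $u=\alpha(v)$ and $v=\beta(u)$.
\end{lemma}

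\begin{proof}
Say $\alpha$ is a strategy, and put $F=\beta\circ\alpha$. If $v=v'$ on $\sint t{S_i(v)}$, then
\begin{equation}\label{delay}
S_{i+1}(v)=S_{i+1}(v')\quad\text{and}\quad F(v)=F(v')\text{ on }\sint t{S_{i+1}(v)}.
\end{equation}
By induction on $i$, $F$ has at most one fixed point. Take any $v^0$, and set $v^{i+1}=F(v^i)$ and $\tau_i=S_i(v^i)$. Induction with \eqref{delay} gives $v^{i+1}=v^i$ on $\sint t{\tau_i}$ and $\tau_{i+1}=S_{i+1}(v^i)\ge\tau_i$. Hence some control $v$ equals $v^i$ on $\sint t{\tau_i}$ for every $i$. By \eqref{delay} again, $S_{i+1}(v)=\tau_{i+1}$ and $F(v)=v^{i+1}=v$ on $\sint t{\tau_{i+1}}$. Since the $S_i(v)$ reach $T$, we have $F(v)=v$.
\end{proof}

We define $J_j(t,x;\alpha,\beta)$ through the outcome, and put
\begin{equation}\label{values}
W_1(t,x)=\essinf_{\beta\in\cB_{t,T}}\esssup_{\alpha\in\cA_{t,T}}J_1(t,x;\alpha,\beta),\qquad
W_2(t,x)=\essinf_{\alpha\in\cA_{t,T}}\esssup_{\beta\in\cB_{t,T}}J_2(t,x;\alpha,\beta).
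\end{equation}
Every control is a constant strategy, and every outcome against $\beta$ has the form $(u,\beta(u))$. So a player facing a fixed strategy may equally well optimize over controls, both in \eqref{values} and in the next definition.

\begin{definition}[\cite{BCR,L1}]
A pair $(\alpha,\beta)\in\cA_{t,T}\times\cB_{t,T}$ is an \emph{$\eps$-equilibrium} at $(t,x)$ if, for all controls $u$ and $v$,
\[
J_1(t,x;u,\beta(u))\le J_1(t,x;\alpha,\beta)+\eps,\qquad J_2(t,x;\alpha(v),v)\le J_2(t,x;\alpha,\beta)+\eps .
\]
A point $(e_1,e_2)\in\R^2$ is a \emph{Nash equilibrium payoff} at $(t,x)$ if for every $\eps>0$ some $\eps$-equilibrium satisfies $|\E J_j(t,x;\alpha,\beta)-e_j|\le\eps$ for $j=1,2$.
\end{definition}

For $a\in U$ and $c\in V$ let
\[
H_j(t,x,y,p,A,a,c)=\tfrac12\operatorname{tr}(\sigma\sigma^{T}A)+p\cdot b+f_j(t,x,y,p^{T}\sigma,a,c),
\]
with $b$ and $\sigma$ evaluated at $(t,x,a,c)$. The Isaacs conditions of the two players are the identities
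\[
(\mathrm I_1)\quad \sup_{a}\inf_{c}H_1=\inf_{c}\sup_{a}H_1,\qquad\qquad
(\mathrm I_2)\quad \sup_{c}\inf_{a}H_2=\inf_{a}\sup_{c}H_2 .
\]

\begin{remark}
The arXiv version of \cite{L1} assumes $(\mathrm I_1)$ and the same identity for $H_2$, whereas \cite{L2} assumes $(\mathrm I_1)$ and $(\mathrm I_2)$. Our theorems cover both hypotheses. In \cite{L1}, $W_j$ is written both as in \eqref{values} and with the two operations interchanged. Under $(\mathrm I_j)$ the two expressions agree, by Proposition \ref{feedback}(i) and (iii) below. Without it they can differ, and \eqref{values} is the one that characterizes equilibria.
\end{remark}

We can now state the characterization theorem. No Isaacs condition is assumed.

\begin{theorem}\label{char}
A point $(e_1,e_2)$ is a Nash equilibrium payoff at $(t,x)\in[0,T]\times\R^n$ if and only if, for every $\eps>0$, there is $(u,v)\in\cU_{t,T}\times\cV_{t,T}$ whose processes $X,Y^1,Y^2$ started from $(t,x)$ satisfy, for $j=1,2$ and all $s\in[t,T]$,
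\begin{equation}\label{cond}
\PP\big(Y^j_s\ge W_j(s,X_s)-\eps\bigm|\F_t\big)\ge1-\eps,\qquad |\E J_j(t,x;u,v)-e_j|\le\eps .
\end{equation}
\end{theorem}

The case $t=T$ is trivial, so we take $t<T$ in all proofs. We prepare with a proposition, proved at the end of the paper, and a lemma.

\begin{proposition}\label{feedback}
The function $W_1$ is deterministic, bounded by $M$ and Lipschitz in $x$ uniformly in time, and $W_1(T,\cdot)=\Phi_1$. Fix $t<T$ and $\eps>0$. For every large enough $m$, with $h=(T-t)/m$ and $t_k=t+kh$, there are Borel maps
\[
\gamma^1_k:\R^n\times V\to U,\qquad \pi^1_k:\R^n\to V\qquad(0\le k<m)
\]
with the following properties. Let $0\le k\le m$, $\xi\in L^2(\F_{t_k};\R^n)$ and $\Lambda\in\F_{t_k}$, let $(u,v)$ be controls on $[t_k,T]$, and let $X=X^{t_k,\xi;u,v}$.
\begin{itemize}
\item[(i)] If, on $\Lambda$, $u_r=\gamma^1_l(X_{t_l},v_r)$ on each cell $(t_l,t_{l+1}]$ with $l\ge k$, then
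\[J_1(t_k,\xi;u,v)\ge W_1(t_k,\xi)-\eps(1+|\xi|)\quad\text{on }\Lambda.\]
\item[(ii)] If, on $\Lambda$, $v_r=\pi^1_l(X_{t_l})$ on each cell $(t_l,t_{l+1}]$ with $l\ge k$, then
\[J_1(t_k,\xi;u,v)\le W_1(t_k,\xi)+\eps(1+|\xi|)\quad\text{on }\Lambda.\]
\item[(iii)] Under $(\mathrm I_1)$, the maps $\gamma^1_k$ can be chosen independent of their second argument.
\end{itemize}
Exchanging the players gives the same statements for $W_2$, with maps $\gamma^2_k:\R^n\times U\to V$ and $\pi^2_k:\R^n\to U$.
\end{proposition}

Until the proof of this proposition, $(t,x)$ is fixed and $C$ may also depend on $x$. For $\eps\in(0,1)$, call the grid \emph{$\eps$-fine} if the proposition applies to both players and $h\le\eps^2$. Stars mark the processes generated from $(t,x)$ by a pair $(u^*,v^*)$.

\begin{lemma}\label{trigger}
Take an $\eps$-fine grid and controls $(u^*,v^*)$. Suppose that
\[
R_j:=\max_{0\le k\le m}\big(W_j(t_k,X^*_{t_k})-Y^{*j}_{t_k}\big)^+
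\]
satisfies $\|R_j\|_t\le C\eps$ for $j=1,2$. Then $(u^*,v^*)$ is the outcome of a $C'\eps$-equilibrium, where $C'$ does not depend on $\eps$ or on the grid.
\end{lemma}

\begin{proof}
For $u\in\cU_{t,T}$ define the stopping times
\[
\rho=\inf\Big\{s\ge t:\int_t^s 1_{\{u_r\ne u^*_r\}}\,dr>0\Big\}\wedge T,\qquad \theta=\inf\{t_k:t_k>\rho\}\wedge T .
\]
Let $\beta(u)$ follow $v^*$ up to $\theta$ and the rule $\pi^1$ afterwards. This is a grid strategy, and $\beta(u^*)=v^*$. Let $X,Y^1$ be generated by $(u,\beta(u))$. Proposition \ref{feedback}(ii), applied on each event $\{\theta=t_k\}$, and the Lipschitz property of $W_1$ give
\[
Y^1_\theta-Y^{*1}_\theta\le C|X_\theta-X^*_\theta|+\eps(1+|X_\theta|)+R_1 .
\]
The two plays coincide up to $\rho$, and $\theta-\rho\le h$. Hence $\|X_\theta-X^*_\theta\|_t\le C\sqrt h$ by \eqref{sde}. For the same reason the two generators agree before $\rho$, and they differ by at most $2\|f_1\|_\infty$ on $[\rho,\theta]$. Now \eqref{lin} yields
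\[
J_1(t,x;u,\beta(u))-J_1(t,x;u^*,v^*)\le C\big(\sqrt h+\eps+\|R_1\|_t+h\big)\le C'\eps .
\]
Define $\alpha$ symmetrically from $\pi^2$. Then $(\alpha,\beta)$ has outcome $(u^*,v^*)$ and is a $C'\eps$-equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}: sufficiency]
Fix $\eps\in(0,1)$ and an $\eps$-fine grid with $m$ cells. Let $(u^*,v^*)$ satisfy \eqref{cond} with $\eta$ in place of $\eps$. Since $R_j\le2M$,
\[
\|R_j\|_t^2\le\eta^2+4M^2(m+1)\eta .
\]
Choose $\eta$ so small that the right side is at most $\eps^2$. Lemma \ref{trigger} gives a $C'\eps$-equilibrium whose expected payoffs are within $\eps$ of $e_1$ and $e_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}: necessity]
Let $\eta\in(0,1)$, and let $(\alpha,\beta)$ be an $\eta$-equilibrium with outcome $(u^*,v^*)$ and expected payoffs within $\eta$ of $e_1$ and $e_2$. At $s=T$ we have $Y^{*j}_T=W_j(T,X^*_T)$, so fix $s\in[t,T)$. Apply Proposition \ref{feedback} on $[s,T]$ with accuracy $\eta$.

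Consider the nonanticipative map that follows $u^*$ up to $s$ and the rule $\gamma^1$ afterwards. By Lemma \ref{fixed} it has an outcome $(u,v)$ against $\beta$. This outcome equals $(u^*,v^*)$ on $[t,s]$, so its payoff process satisfies
\begin{equation}\label{dev}
Y^1_s\ge W_1(s,X^*_s)-\eta(1+|X^*_s|).
\end{equation}
Put $\Delta=(Y^1_s-Y^{*1}_s)^+\le2M$. Let $\tilde u$ equal $u$ on the event $\{\Delta>0\}\in\F_s$ and $u^*$ elsewhere; this is a control because $u=u^*$ on $[t,s]$. Apply nonanticipativity with the two stopping times equal to $T$ on one of these events and to $s$ on the other. It shows that $\beta(\tilde u)$ equals $v$ on $\{\Delta>0\}$ and $v^*$ elsewhere. So $(\tilde u,\beta(\tilde u))$ agrees with $(u^*,v^*)$ on $[t,s]$, and by locality its payoff at time $s$ is $Y^{*1}_s+\Delta$. The equilibrium property and \eqref{lin} give $\E[Q_s\Delta\mid\F_t]\le\eta$. Hence
\[
\E[\Delta\mid\F_t]^2\le\E[Q_s\Delta\mid\F_t]\;\E[Q_s^{-1}\Delta\mid\F_t]\le C\eta .
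\]
With \eqref{dev} and \eqref{sde} we obtain
\[
\E\big[(W_1(s,X^*_s)-Y^{*1}_s)^+\bigm|\F_t\big]\le C\sqrt\eta,
\]
where $C$ does not depend on $s$. The same bound holds for Player II. If $\eta\le\eps$ and $C\sqrt\eta\le\eps^2$, Markov's inequality gives \eqref{cond} for $(u^*,v^*)$.
\end{proof}

We turn to the existence theorem.

\begin{theorem}\label{exist}
If $(\mathrm I_1)$ or $(\mathrm I_2)$ holds, then there is a Nash equilibrium payoff at every $(t,x)\in[0,T]\times\R^n$.
\end{theorem}

\begin{proof}
By symmetry assume $(\mathrm I_1)$. Take an $\eps$-fine grid, with $\gamma^1_k$ as in Proposition \ref{feedback}(iii), and define, cell by cell,
\[
u^*_r=\gamma^1_k(X^*_{t_k}),\qquad v^*_r=\gamma^2_k(X^*_{t_k},u^*_r),\qquad r\in(t_k,t_{k+1}].
\]
Proposition \ref{feedback}(i) applies to both players at every grid time, so $R_j\le\eps(1+\sup_r|X^*_r|)$. By \eqref{sde} and Lemma \ref{trigger}, $(u^*,v^*)$ is the outcome of a $C'\eps$-equilibrium. Its payoffs are bounded by $M$, and they are deterministic because the controls depend only on the increments of $B$ after $t$. Any accumulation point of these payoffs as $\eps\to0$ is a Nash equilibrium payoff.
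\end{proof}

It remains to prove Proposition \ref{feedback}. We drop the index $1$ and put $\bar H=\inf_c\sup_aH$. We use the following uniqueness theorem of Buckdahn and Li \cite{BL} (Theorem 6.1 in the arXiv version): \emph{under {\rm(H)}, the problem
\begin{equation}\label{pde}
\partial_rw+\bar H(r,x,w,Dw,D^2w)=0\ \text{ on }[t,T)\times\R^n,\qquad w(T,\cdot)=\Phi,
\end{equation}
has at most one bounded continuous viscosity solution.}

\begin{proof}[Proof of Proposition \ref{feedback}]
Let $\Gamma$ be the set of constant maps $V\to U$ if $(\mathrm I_1)$ holds, and the set of all Borel maps $V\to U$ otherwise. In both cases
\begin{equation}\label{ham}
\sup_{\gamma\in\Gamma}\inf_{c\in V}H(\,\cdot\,,\gamma(c),c)=\bar H .
\end{equation}
(In the second case, let $\gamma(c)$ maximize over a fine finite net of $U$.) For bounded Lipschitz $\varphi$, write $P_k^{u,v}\varphi(x)=G_{t_k,t_{k+1}}[\varphi(X_{t_{k+1}})]$ with $X=X^{t_k,x;u,v}$, and define
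\[
\cT^-_k\varphi(x)=\sup_{\gamma\in\Gamma}\,\inf_{v}\,\essinf_\omega P_k^{\gamma(v),v}\varphi(x),\qquad
\cT^+_k\varphi(x)=\inf_{c\in V}\,\sup_{u}\,\esssup_\omega P_k^{u,c}\varphi(x).
\]
Here $u$ and $v$ range over controls, and $\essinf_\omega$, $\esssup_\omega$ are the best constant almost sure bounds of a random variable. Thus $\cT_k^\pm$ are monotone operators on deterministic functions. Set
\[
w^\pm_m=\Phi,\qquad w^\pm_k=\cT^\pm_kw^\pm_{k+1}.
\]
Then $|w_k^\pm|\le M$. By \eqref{lip}, all $w_k^\pm$ have a common Lipschitz constant $K$, independent of $t$ and $m$.

\medskip\noindent\textbf{Step 1: the rules.}
Fix $\delta>0$, a countable Borel partition $(O_i)$ of $\R^n$ into sets of diameter at most $\delta$, and points $x_i\in O_i$. For $x\in O_i$, let $\gamma_k(x,\cdot)\in\Gamma$ and $\pi_k(x)\in V$ be fixed $\delta$-optimal choices in the definitions of $w_k^-(x_i)$ and $w_k^+(x_i)$. This gives (iii).

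Under the hypothesis of (i), use locality and \eqref{lip} on each event $\Lambda\cap\{X_{t_l}\in O_i\}$ to replace $X_{t_l}$ by $x_i$. We get
\[
G_{t_l,t_{l+1}}\big[w^-_{l+1}(X_{t_{l+1}})\big]\ge w^-_l(X_{t_l})-C\delta\quad\text{on }\Lambda,\qquad k\le l<m .
\]
By \eqref{lin}, lowering a terminal value by a constant $\kappa$ lowers $G_{t_l,t_{l+1}}$ by at most $e^{Ch}\kappa$. Backward induction gives the first of the following bounds on $\Lambda$, and the second is obtained in the same way:
\begin{equation}\label{verif}
J(t_k,\xi;u,v)\ge w_k^-(\xi)-Cm\delta\ \text{ in case (i)},\qquad
J(t_k,\xi;u,v)\le w_k^+(\xi)+Cm\delta\ \text{ in case (ii)}.
\end{equation}
The rule $\pi$ is a grid strategy. The rule $\gamma$ is nonanticipative, so by Lemma \ref{fixed} it has an outcome against every $\beta\in\cB_{t_k,T}$. Letting $\delta\to0$ in \eqref{verif}, we conclude from \eqref{values} that
\begin{equation}\label{squeeze}
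w_k^-(x)\le W(t_k,x)\le w_k^+(x).
\end{equation}

\medskip\noindent\textbf{Step 2: one step on a test function.}
Let $\psi\in C^3([t,T]\times\R^n)$ be constant for large $|x|$. The function
\[
\cL\psi(r,x,a,c)=\partial_r\psi+H(r,x,\psi,D\psi,D^2\psi,a,c)
\]
is bounded, continuous, and Lipschitz in $x$. By It\^o's formula, $\psi(r,X_r)$ solves the BSDE with generator $f-\cL\psi(r,X_r,u_r,v_r)$. So \eqref{lin} gives
\[
P_k^{u,v}\psi(t_{k+1},\cdot)(x)-\psi(t_k,x)=\E\Big[\int_{t_k}^{t_{k+1}}Q_r\,\cL\psi(r,X_r,u_r,v_r)\,dr\Bigm|\F_{t_k}\Big].
\]
In particular,
\begin{equation}\label{rough}
\big|\cT^\pm_k\psi(t_{k+1},\cdot)(x)-\psi(t_k,x)\big|\le C_\psi h,
\end{equation}
where, $f$ being bounded, $C_\psi$ is unchanged when a constant is added to $\psi$. By Lemma \ref{linear} and \eqref{sde}, replacing $(Q_r,r,X_r)$ by $(1,t_k,x)$ in the integral costs $o(h)$, uniformly in $\omega$ and in the controls. After this replacement the inner optimization in $\cT_k^\pm$ is achieved over constant controls. Using \eqref{ham} for $\cT_k^-$, we obtain for both signs
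\begin{equation}\label{consist}
\cT^\pm_k\psi(t_{k+1},\cdot)(x)=\psi(t_k,x)+h\big[\partial_r\psi+\bar H(\cdot,\cdot,\psi,D\psi,D^2\psi)\big](t_k,x)+o(h).
\end{equation}
The error is uniform in $k$, in bounded $x$, and under adding bounded constants to $\psi$.

\medskip\noindent\textbf{Step 3: the two recursions have the same limit.}
Let $w_k$ stand for either recursion and $\cT_k$ for its operators. Given $x_0$ and $\eta>0$, take a smooth $\chi$, constant for large $|x|$, with $\chi(x_0)=\eta$ and $\chi(x)\ge\min(K|x-x_0|,2M)$. Then $|w_l-w_l(x_0)|\le\chi$. Monotonicity and \eqref{rough} give, by backward induction,
\[
|w_k(x)-w_l(x_0)|\le\chi(x)+C_\chi(t_l-t_k),\qquad k\le l .
\]
Taking $x=x_0$ and recalling the Lipschitz bound, we see that the linear interpolations in time of $(w_k)$ form an equicontinuous sequence in $m$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to a bounded continuous $w$ with $w(T,\cdot)=\Phi$.

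Let a test function $\psi$ touch $w$ from above at $(r,x)$, with $r<T$. Without changing its value or its derivatives up to order two at that point, we may assume that $\psi>w$ elsewhere and $\psi=M+1$ for large $|x|$. Let $\kappa_m$ be the maximum of $w_k(x')-\psi(t_k,x')$ over $(k,x')$, attained at $(k,x_m)$ with $k=k(m)$. Along the subsequence $(t_k,x_m,\kappa_m)\to(r,x,0)$, so eventually $k<m$. By monotonicity,
\[
\psi(t_k,x_m)+\kappa_m=\cT_kw_{k+1}(x_m)\le\cT_k\big[\psi(t_{k+1},\cdot)+\kappa_m\big](x_m).
\]
Insert \eqref{consist}, divide by $h$ and pass to the limit. This gives $\partial_r\psi+\bar H(r,x,\psi,D\psi,D^2\psi)\ge0$ at $(r,x)$. Touching from below gives the reverse inequality in the same way. Hence $w$ is a viscosity solution of \eqref{pde}, and by uniqueness both recursions converge locally uniformly to the same function.

Since $|w_k^\pm|\le M$, it follows that for all large $m$
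\begin{equation}\label{gap}
w_k^+(x)-w_k^-(x)\le\tfrac\eps2(1+|x|)\qquad\text{for all }k\text{ and }x .
\end{equation}
By \eqref{squeeze} with $k=0$, $W(t,\cdot)=\lim_mw_0^\pm$ is deterministic, bounded by $M$ and $K$-Lipschitz. This holds for every $t<T$, and $W(T,\cdot)=\Phi$ by definition. Finally, choose $\delta$ with $Cm\delta\le\eps/2$. Then \eqref{verif}, \eqref{squeeze} and \eqref{gap} give (i) and (ii).
\end{proof}

\end{document}
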